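\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\diag}{diag}
\newcommand{\lra}{\longrightarrow}
\newcommand{\finbuilds}{\models}
\newcommand{\builds}{\vdash}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Db}[1]{\sfD^{#1\text{-}\mathrm{b}}}
\newcommand{\Dsg}[1]{\sfD_{#1\text{-}\mathrm{sg}}}
\newcommand{\Dcosg}[1]{\sfD_{#1\text{-}\mathrm{cosg}}}

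\title{Complete modules and singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Greenlees and Stevenson that Koszul
duality matches the bounded derived categories of a normalized ring spectrum
and of its dual, exchanging singularity and cosingularity categories. Both
categories are identified with the complete modules whose Koszul homology is
finite dimensional. The original argument takes for granted that a module with
finite dimensional homotopy is finitely built by the residue field. We make
this convention explicit, verify it in the connective and coconnective cases,
and show by an example that the theorem is false without it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aspiration}
The bounded derived category of a local ring has two distinguished thick
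subcategories, one generated by the ring and the other by its residue field.
The BGG correspondence \cite{BGG} relates an exterior algebra to a polynomial
ring in a way that swaps the two. Greenlees and Stevenson \cite{GS} found a
version for ring spectra, broad enough to include cochains on classifying
spaces and connective $K$-theory. Our aim is a proof of their theorem short
enough to show why it holds.

\subsection{The bounded derived category}
Let $R\lra k$ be a map from a ring spectrum to a field. Following \cite{GS}, a
\emph{normalization} is a ring map $q\colon S\lra R$ making $R$ and $k$ small
$S$-modules. It determines the category $\Db{q}(R)$ of those $R$-modules which
are small over $S$, and the singularity and cosingularity categories
\[
\Dsg{q}(R)=\frac{\Db{q}(R)}{\thick(R)},\qquad
\Dcosg{q}(R)=\frac{\Db{q}(R)}{\thick(k)}.
\]
With $Q=R\otimes_Sk$ the cofibre of $q$, the Koszul duals of $S$, $R$ and $Q$
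are
\[
\cF=\Hom_S(k,k),\qquad \cE=\Hom_R(k,k),\qquad \cD=\Hom_Q(k,k),
\]
and restriction gives a ring map $i\colon\cD\lra\cE$.

\subsection{Koszul duality}
Throughout \cite{GS}, having finite dimensional homotopy is treated as the same
thing as being finitely built by $k$. This is visible in \S1.3 of that paper
and in the proofs of its Lemmas 5.2 and 5.4. It enters the main theorem through
Lemma 9.2, where it is applied to modules over $Q$ and $\cF$. We give the
convention a name.
\begin{itemize}
\item[(F)] Over each of $Q$ and $\cF$, a module with finite dimensional homotopy
is finitely built by $k$.
\end{itemize}

\begin{thm*}[\ref{thm:main}]
Let $q\colon S\lra R$ be a normalization with $S$ complete and
\[
\Hom_S(k,S)\simeq\Sigma^{a_S}k,\qquad \Hom_S(R,S)\simeq\Sigma^{a_q}R.
\]
Under the convention \textup{(F)}, the map $i$ is a normalization and
$\Hom_R(k,-)$ gives an equivalence $\Db{q}(R)\simeq\Db{i}(\cE)$ which
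interchanges the small objects with $\thick(k)$. Consequently
\[
\Dsg{q}(R)\simeq\Dcosg{i}(\cE)\quad\text{and}\quad
\Dcosg{q}(R)\simeq\Dsg{i}(\cE).
\]
\end{thm*}

This is the main theorem of \cite{GS} (Theorems 9.1 and 9.10), with two
differences. We do not assume that $\cE$ is Gorenstein, or that $R$, $\cE$ or
$\cD$ is complete. On the other hand, (F) is absent from the statement printed
there. Some such condition is unavoidable: \emph{with \textup{(F)} omitted the
statement is false} (Corollary~\ref{cor:false}). When $S=k$ or $S=R$, the
conclusion is equivalent to (F).

\subsection{The proof}
The argument of \cite{GS} shows that $\cD\lra\cE\lra\cF$ is a cofibre sequence,
establishes Gorenstein conditions for six rings and four maps, and proves eight
commutation relations among the resulting functors. We need none of this.
Instead we look at a single spectrum, the analogue of the Koszul complex of an
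$R$-module $M$:
\[
\Phi M=\Hom_R(Q,M)\simeq\Hom_S(k,M).
\]
The first description makes it a $Q$-module and the second an $\cF$-module. The
objects of $\Db{q}(R)$ are the complete modules $M$ for which $k$ finitely builds
$\Phi M$ over $\cF$. The objects of $\Db{i}(\cE)$ correspond to the complete
modules $M$ for which $k$ finitely builds $\Phi M$ over $Q$. By (F) these are
the same modules.

The Morita theory behind this is due to Dwyer and Greenlees \cite{DG} and to
Dwyer, Greenlees and Iyengar \cite{DGI}; we prove the one lemma we use. The use
of $Q$ as a small substitute for $k$, and the comparison of evaluation maps on
modules finitely built by $k$, come from \cite[Lemmas 5.1, 5.2 and 8.3]{GS}.
For DG-algebras, relatives of the extreme cases $S=k$ and $S=R$ have been studied
by Booth, Goodbody and Opper \cite{BGO}, who isolate generation conditions like
(F), and by Gao and Gao \cite{GG}.

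\subsection{Examples}
Condition (F) is automatic for the local rings, cochain algebras and connective
ring spectra which motivate \cite{GS}, so for them it is no restriction. It
fails for a certain graded Frobenius algebra of dimension $18$, which satisfies
every hypothesis printed in \cite{GS}.

\subsection{Contents}
Section~\ref{sec:sundries} fixes the setting and Section~\ref{sec:completion}
treats completion. The theorem is proved in Section~\ref{sec:duality}.
Section~\ref{sec:examples}, on which the proof does not depend, examines (F),
and Section~\ref{sec:glossary} is a glossary.

\section{Sundries}\label{sec:sundries}

Rings are associative ring spectra, modules are right modules, and functors are
derived. We write $X\finbuilds Y$, and say $X$ \emph{finitely builds} $Y$, when
$Y$ lies in the thick subcategory generated by $X$. We write $X\builds Y$, and
say $X$ \emph{builds} $Y$, when $Y$ lies in the localizing subcategory. The
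\emph{small} modules are those finitely built by the ring. Restriction along $f$
is written $f^*$, or left unmarked.

As in \cite{GS}, the cofibre of the normalization $q$ is understood to be a
ring. Precisely, we are given a commutative square of rings augmented to $k$
\[
\begin{CD}
S @>q>> R\\
@VVV @VVV\\
k @>>> Q
\end{CD}
\]
for which the maps $R\otimes_Sk\lra Q$ and $k\otimes_SR\lra Q$ are
equivalences. For commutative rings this is the pushout.

The field $k$ maps to $Q$, and it maps to $\cF$ by left multiplication. A module
over either ring is \emph{finite} if its homotopy has finite total dimension
over $k$. For an $R$-module $M$, the equivalence $k\otimes_SR\simeq Q$ gives a
$k$-linear equivalence
\begin{equation}\label{eq:Phi}
\Phi M:=\Hom_R(Q,M)\simeq\Hom_S(k,q^*M).
\end{equation}
Thus finiteness of $\Phi M$ means the same over $Q$ as over $\cF$.

The \emph{Gorenstein conditions} are equivalences
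\begin{equation}\label{eq:gor}
\Hom_S(k,S)\simeq\Sigma^{a_S}k,\qquad \Hom_S(R,S)\simeq\Sigma^{a_q}R,
\end{equation}
the first of $k$-modules and the second of $S$-$R$-bimodules. (Linearity over
$R$ is implicit in \cite{GS}; see the proof of Lemma 6.6 there.) They give
\[
\Hom_R(k,R)\simeq\Sigma^{-a_q}\Hom_S(k,S)\simeq\Sigma^{a_S-a_q}k.
\]
As in \cite[\S6]{GS}, we make $k$ a right module over $\cF$ and over $\cE$ by
regarding it as a shift of $\Hom_S(k,S)$ and of $\Hom_R(k,R)$ respectively.

\section{Completions}\label{sec:completion}

Let $A$ be a ring with a module $k$, and put $\cA=\Hom_A(k,k)$. The functor
$E=\Hom_A(k,-)$ from $A$-modules to $\cA$-modules has left adjoint
$T=-\otimes_{\cA}k$. For an $\cA$-module $X$ and an $A$-module $L$ there is a
natural map
\begin{equation}\label{eq:tau}
\tau\colon X\otimes_{\cA}\Hom_A(L,k)\lra\Hom_A(L,TX).
\end{equation}
It is an equivalence for $L=A$, and hence for all small $L$.

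\begin{defn}\label{defn:complete}
An $A$-module $C$ is \emph{null} if $EC\simeq0$. An $A$-module $M$ is
\emph{complete} if $\Hom_A(C,M)\simeq0$ for every null $C$.
\end{defn}

A null module vanishes if it is complete, and also if it is built by $k$, since
in both cases its identity map is zero.

\begin{lem}[\cite{DG}, \cite{DGI}]\label{lem:morita}
Suppose there is a small $A$-module $K$ with $k\finbuilds K$ and $K\builds k$.
\begin{enumerate}
\item[(i)] The functor $E$ is fully faithful on complete modules.
\item[(ii)] For every $M$, the module $\Lambda M=\Hom_A(TEA,M)$ is complete, and
the natural map $M\lra\Lambda M$ has null fibre.
\end{enumerate}
\end{lem}

\begin{proof}
Since $k$ and $K$ build each other, $C$ is null exactly when
$\Hom_A(K,C)\simeq0$. In particular the null modules form a localizing
subcategory. The composite
\[
EM\otimes_{\cA}\Hom_A(L,k)\stackrel{\tau}{\lra}\Hom_A(L,TEM)\lra\Hom_A(L,M)
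\]
is an equivalence for $L=k$, hence for $L=K$. For $L=K$ the map $\tau$ is an
equivalence too, so the counit $TEM\lra M$ has null cofibre. For complete $N$
it follows that
\[
\Hom_A(M,N)\simeq\Hom_A(TEM,N)\simeq\Hom_{\cA}(EM,EN),
\]
which proves (i).

The counit $\Gamma:=TEA\lra A$ is a map of bimodules. For every $N$, the module
$N\otimes_A\Gamma$ is built by $k$ and the map $N\otimes_A\Gamma\lra N$ has null
cofibre, because this holds for $N=A$ and $A\builds N$. Hence
$C\otimes_A\Gamma\simeq0$ for null $C$, and $k\otimes_A\Gamma\simeq k$. As
$\Hom_A(N,\Lambda M)\simeq\Hom_A(N\otimes_A\Gamma,M)$, these are the two
assertions of (ii).
\end{proof}

By (ii), $M$ is complete exactly when $M\lra\Lambda M$ is an equivalence, which
is the definition used in \cite[\S7.1]{GS}.

\section{Morita equivalences and singularity categories}\label{sec:duality}

From now on $E=\Hom_R(k,-)$, $T=-\otimes_{\cE}k$, and $\Lambda$ is completion of
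$R$-modules.

\begin{thm}\label{thm:main}
Let $q\colon S\lra R$ be a normalization with $S$ complete, satisfying the
Gorenstein conditions \eqref{eq:gor} and \textup{(F)}. Then $i\colon\cD\lra\cE$
is a normalization, and $E$ and $\Hom_{\cE}(ER,-)$ restrict to quasi-inverse
equivalences
\[
\Db{q}(R)\simeq\Db{i}(\cE)
\]
which interchange the small objects with $\thick(k)$. They induce equivalences
\[
\Dsg{q}(R)\simeq\Dcosg{i}(\cE)\quad\text{and}\quad
\Dcosg{q}(R)\simeq\Dsg{i}(\cE).
\]
\end{thm}

Lemma~\ref{lem:morita} applies to $S$ with $K=k$. It also applies to $R$ with
$K=Q$. Indeed, $Q\simeq k\otimes_SR$ is small over $R$, and $Q\builds k$ because
$k$ is a $Q$-module. Moreover $Q\simeq R\otimes_Sk$ is finite, so (F) gives
\begin{equation}\label{eq:kQ}
k\finbuilds Q\quad\text{over $Q$, and hence over $R$.}
\end{equation}
In view of \eqref{eq:Phi}, an $R$-module $C$ is null if and only if
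$\Phi C\simeq0$, if and only if $q^*C$ is null.

We now describe the two bounded derived categories, using no instance of (F)
other than \eqref{eq:kQ}.

\subsection{Modules which are small over $S$}

\begin{prop}\label{prop:S}
An $R$-module $M$ lies in $\Db{q}(R)$ if and only if it is complete and
$k\finbuilds\Phi M$ over $\cF$.
\end{prop}

\begin{proof}
First, $M$ is complete if and only if $q^*M$ is. For a null $S$-module $C$, the
$R$-module
\[
\Hom_S(R,C)\simeq C\otimes_S\Hom_S(R,S)\simeq\Sigma^{a_q}C\otimes_SR
\]
is null by adjunction. So if $M$ is complete then
$\Hom_S(C,q^*M)\simeq\Hom_R(C\otimes_SR,M)$ vanishes, and $q^*M$ is complete.
Conversely, if $q^*M$ is complete then the fibre of $M\lra\Lambda M$ is both null
and complete over $S$, so it is zero.

The complete $S$-modules form a thick subcategory containing $S$. On it the
functor $F=\Hom_S(k,-)$ is fully faithful by Lemma~\ref{lem:morita}(i), so $F$
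carries $\thick(S)$ onto $\thick(FS)=\thick(k)$. Hence $q^*M$ is small if and
only if it is complete and $k\finbuilds Fq^*M\simeq\Phi M$.
\end{proof}

\subsection{Modules which are small over $\cD$}

\begin{prop}\label{prop:D}
An $\cE$-module $X$ is small over $\cD$ if and only if $X\simeq EM$ for a
complete $R$-module $M$ such that $k\finbuilds\Phi M$ over $Q$.
\end{prop}

\begin{proof}
By adjunction $i^*EM\simeq\Hom_Q(k,\Phi M)$. If $k\finbuilds\Phi M$, this is
finitely built by $\Hom_Q(k,k)=\cD$.

Conversely, let $X$ be small over $\cD$. For a $Q$-module $L$ consider
\[
\theta_L\colon X\otimes_{\cD}\Hom_Q(L,k)\lra X\otimes_{\cE}\Hom_R(L,k)
\stackrel{\tau}{\lra}\Hom_R(L,TX).
\]
The first map is an equivalence for $L=k$, hence for $L=Q$ by \eqref{eq:kQ}. The
second is an equivalence for $L=Q$ because $Q$ is small over $R$. Thus
$\theta_Q$ is an equivalence, $Q$-linear by naturality:
\[
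X\otimes_{\cD}k\simeq\Phi TX.
\]
Since $\cD\finbuilds X$, this shows $k\finbuilds\Phi TX$ over $Q$.

Smallness of $X$ also means that $X\otimes_{\cD}-$ preserves products. So the
source and target of $\theta_L$ both take coproducts in $L$ to products, and
$\theta_L$ is an equivalence for every $L$ built by $Q$. In particular this
holds for $\theta_k$, which is the unit $X\lra ETX$.

Take $M=\Lambda TX$. By Lemma~\ref{lem:morita}(ii) it is complete, and the map
$TX\lra M$ has null fibre, so is inverted by both $E$ and $\Phi$.
\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (F), the conditions on $\Phi M$ in Propositions~\ref{prop:S} and~\ref{prop:D}
both say that it is finite. Since $E$ is fully faithful on complete modules, it
is an equivalence from $\Db{q}(R)$ to the category of $\cE$-modules which are
small over $\cD$. The inverse is as stated, because
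$\Hom_{\cE}(ER,EM)\simeq\Hom_R(R,M)=M$.

Both $R$ and $k$ lie in $\Db{q}(R)$, and their images are
\[
ER=\Sigma^{a_S-a_q}k\quad\text{and}\quad Ek=\cE.
\]
So $k$ and $\cE$ are small over $\cD$, which says that $i$ is a normalization.
Moreover $E$ carries $\thick(R)$ onto $\thick(k)$, and $\thick(k)$ onto
$\thick(\cE)$. Passing to Verdier quotients finishes the proof.
\end{proof}

\begin{rem}\label{rem:sharp}
Given \eqref{eq:kQ}, the propositions show that $E$ matches the two categories
if and only if the two conditions on $\Phi M$ agree for complete $M$. In the
extreme cases the conclusion of the theorem implies all of (F). If $S=k$ then
$\cF=k$, $Q=R$ and $\Dsg{i}(\cE)=0$, whereas $\Dcosg{q}(R)$ is the quotient of
the finite $Q$-modules by $\thick(k)$. If $S=R$ then $Q=k$ and $\Dsg{q}(R)=0$,
whereas $\Dcosg{i}(\cE)$ is the quotient of the finite $\cF$-modules by
$\thick(k)$.
\end{rem}

\section{Examples}\label{sec:examples}

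\subsection{Connective and coconnective rings}
The following fact is well known; for coconnective DG-algebras the argument is
that of Keller and Nicol\'as \cite{KN}.

\begin{prop}\label{prop:F}
Let $B$ be $Q$ or $\cF$. Suppose that $B$ is connective with $\pi_0B$ local, or
coconnective with $\pi_0B=k$. Then $k$ finitely builds every finite $B$-module
$M$.
\end{prop}

\begin{proof}
In the connective case, the Postnikov tower finitely builds $M$ from its
homotopy groups. These have finite length over $\pi_0B$, whose only simple
module is $k$.

In the coconnective case, let $N$ be any module with no homotopy above degree
$n$, and cone off the free module on a $k$-basis of $\pi_{<n}N$. The attaching
map is bijective on $\pi_{n-1}$, so this kills $\pi_{<n}N$ and does not change
$\pi_{\geq n}N$. Iterating and taking the colimit gives a map $N\lra N'$,
bijective on $\pi_n$, with $N'$ concentrated in degree $n$. Any map from $N$ to
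a module concentrated in degree $n$ extends over $N'$. Taking $N$ free on
generators of degree $n$, we see that a module concentrated in degree $n$ is
determined by its dimension, so is a sum of copies of $\Sigma^nk$.

Now take $N=M$, with $n$ its top nonzero degree. Then $k\finbuilds M'$, and the
fibre of $M\lra M'$ has smaller dimension than $M$. We finish by induction.
\end{proof}

\begin{ex}{\em (Local rings and connective ring spectra)}
Suppose $S$ and $R$ are connective, $\pi_0R$ is local and $\pi_0S\lra k$ is onto.
Then $Q$ is connective with $\pi_0Q$ a quotient of $\pi_0R$, and $\cF$ is
coconnective with $\pi_0\cF=k$. So (F) holds. This covers complete local rings,
and the $2$-completions of $ku$, $ko$ and $\mathit{tmf}$.
\end{ex}

\begin{ex}{\em (Cochains)}
Let $Z\lra X\lra Y$ be a fibration of connected spaces of finite type with $Y$
simply connected, and take $S=C^*(Y)$ and $R=C^*(X)$. The Eilenberg--Moore
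theorem gives $Q\simeq C^*(Z)$ and $\cF\simeq C_*(\Omega Y)$, so (F) holds. This
covers the normalizations of rational spaces in \cite{GS}, and that of $C^*(BG)$
by $C^*(BU(n))$. Condition (F) also holds for $S=R=C^*(BG)$ with $G$ a finite
$p$-group and $k=\mathbb{F}_p$, where $Q=k$ and $\cF\simeq kG$.
\end{ex}

\begin{rem}
One can also allow disconnected fibres. Suppose $q$ is a map of commutative
$k$-algebras and $R$ is complete. Then in (F) we may replace $Q$ by its local
factor $Q_0$ at the augmentation. Indeed $\cD\simeq\Hom_{Q_0}(k,k)$, and
Lemma~\ref{lem:morita} applies to $R$ with $K=Q_0$. For a null $R$-module $C$ we
have $\Hom_S(C,S)\simeq\Sigma^{a_q}\Hom_R(C,R)\simeq0$. Hence
$\Hom_S(C,k)\simeq0$, and $\Phi C\simeq\Sigma^{a_S}C\otimes_Sk\simeq0$. So the
$R$-module $Q$ is built by $Q_0$, and finitely so because both are small
\cite[Theorem 2.1]{Neeman}. Therefore $\Phi M$ and $\Hom_R(Q_0,M)$ vanish
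together and are finite together, and Section~\ref{sec:duality} goes through
with $Q_0$ in place of $Q$ in Proposition~\ref{prop:D}.
\end{rem}

\subsection{A finite module which is not finitely built by $k$}
Efimov \cite[Theorem 5.4]{Efimov} constructed a module over a finite dimensional
graded algebra which has finite dimensional homology but no finite dimensional
model; see also \cite[\S2]{Goodbody}. That property does not by itself
contradict (F), since $\thick(k)$ is closed under retracts. The example below is
in the same spirit. It is detected by the familiar fact that twisting a
differential can destroy acyclicity (compare \cite{Positselski}).

\begin{thm}\label{thm:example}
Let $k$ have characteristic $2$. There is an augmented graded $k$-algebra $A$ of
dimension $9$, whose augmentation ideal has cube zero, and an $A$-module with one
dimensional homology which is not finitely built by $k$.
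\end{thm}

\begin{proof}
In this proof degrees are cohomological and tensor products are underived.

\emph{The algebra.} Let $\Omega$ be the DG-algebra of noncommutative power series
in $s,t,z,w,r_1,\dots,r_4$, where $s,t,z$ are cycles of degree $0$, $w$ is a
cycle of degree $1$, and
\[
dr_1=st+ts,\qquad dr_2=sw+ws,\qquad dr_3=tz+zt,\qquad dr_4=wz.
\]
The differential is quadratic, so $\Omega$ is the dual of the bar construction on
a graded algebra $A$. (We order the product in the dual to match composition of
maps of right modules.) The augmentation ideal of $A$ has a basis dual to the
eight generators, and its cube is zero.

The derived category of $A$ is the homotopy category of strictly unital
$A_\infty$-modules \cite[\S4]{Keller}, \cite{LH}. A finite dimensional
$A_\infty$-module is a pair $(V,\alpha)$, with $V$ a graded vector space and
$\alpha\in\Omega\otimes\Hom_k(V,V)$ an element of degree $1$ such that
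$d\alpha=\alpha^2$. The maps from $(V,\alpha)$ to $(V',\alpha')$ form the complex
$\Omega\otimes\Hom_k(V,V')$, with differential $f\mapsto df+\alpha'f+f\alpha$.
These modules are closed under shifts and cones, and $k$ is the pair $(k,0)$.

Any left DG $\Omega$-module $N$ defines a DG-functor
$(V,\alpha)\mapsto(N\otimes V,d+\alpha)$ to complexes. If $N$ is acyclic, this
functor takes $k$, and hence every pair finitely built by $k$, to an acyclic
complex. It therefore suffices to find $\alpha\in\Omega^1$ with
$d\alpha=\alpha^2$, and an acyclic $N$ such that $(N,d+\alpha)$ is not acyclic.

\emph{The element $\alpha$.} For $n\geq0$ put $z_n=s^nz$ and $w_n=wt^n$. Modulo
the relations $dr_j$ we have $w_mz_n\equiv s^nwzt^m\equiv0$. So $w_mz_n=dh_{mn}$,
where $h_{mn}$ has degree $0$ and is a sum of words of length $m+n+1$, each
containing one of the $r_j$. Set
\[
\alpha=\sum_{l\geq0}\ \sum_{n_0,\dots,n_l\geq0}
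z_{n_0}h_{n_0n_1}\cdots h_{n_{l-1}n_l}w_{n_l}.
\]
Only finitely many terms have a given length, so $\alpha\in\Omega^1$. The
differential replaces one factor $h_{mn}$ by $w_mz_n$, and so $d\alpha=\alpha^2$.

\emph{A derivation.} Put $O=k[[s,t]]$ and $P=k[[s_1,t_1,s_2,t_2]]$. Define a
continuous homomorphism $\rho$ from $\Omega$ to upper triangular $3\times3$
matrices over $P$ by
\[
s\mapsto\diag(s_1,s_2,s_2),\quad t\mapsto\diag(t_1,t_1,t_2),\quad
z\mapsto e_{12},\quad w\mapsto e_{23},\quad r_j\mapsto0.
\]
It kills each $dr_j$, so $\rho d=0$. Write $x\mapsto\bar x$ for the homomorphism
$\Omega\lra O$ which kills $z$, $w$ and the $r_j$. Then
$\rho(x)_{11}=\bar x(s_1,t_1)$ and $\rho(x)_{33}=\bar x(s_2,t_2)$. The entry
$\rho(x)_{12}$ does not involve $t_2$, and $\rho(x)_{23}$ does not involve $s_1$.
Thus all four entries lie in the subring
\[
W=\bigl(k[[s_1]]\otimes_kk[[t_2]]\bigr)[[t_1,s_2]]\subset P.
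\]
Make $P/W$ an $O$-bimodule, using $s_1,t_1$ on the left and $s_2,t_2$ on the
right. Let $\KK$ be the fraction field of $O$, and let $\delta(x)$ be the class
of $\rho(x)_{13}$ in $I=\KK\otimes_O(P/W)\otimes_O\KK$. Since
$\rho(x)_{12}\rho(y)_{23}\in W$,
\[
\delta(xy)=\bar x\,\delta(y)+\delta(x)\,\bar y.
\]
Also $\delta$ vanishes on boundaries and outside degree $1$.

The element $\epsilon=\delta(\alpha)$ is the class of $\sum_n(s_1t_2)^n$, and we
claim it is nonzero. If not, then $f(s_1,t_1)g(s_2,t_2)\sum_n(s_1t_2)^n\in W$ for
some nonzero $f,g\in O$. Extract the coefficient of the lowest powers of $t_1$
and $s_2$, and divide by units of $k[[s_1]]$ and $k[[t_2]]$. This gives
\[
\textstyle\sum_ns_1^{a+n}t_2^{b+n}\in k[[s_1]]\otimes_kk[[t_2]]
\]
for some $a,b\geq0$. That is impossible, because the matrix of coefficients of
this series has infinite rank.

\emph{The acyclic module.} Let $U$ be the tensor algebra of the bimodule $I$ over
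$\KK$, and let $N$ be the acyclic complex $U\stackrel{1}{\lra}U$ in degrees $0$
and $1$. Let $x\in\Omega^0$ act on both terms as left multiplication by $\bar x$.
Let $x\in\Omega^1$ act from $N^0$ to $N^1$ as left multiplication by $\delta(x)$,
and let elements of other degrees act as zero. By the properties of $\delta$,
this makes $N$ a DG $\Omega$-module.

The differential of $(N,d+\alpha)$ is left multiplication by $1+\epsilon$ on $U$.
Since $\KK$ is a field and $\epsilon\neq0$, it raises the top tensor length of
any nonzero element. So $1$ is not in its image, and $(N,d+\alpha)$ is not
acyclic.
\end{proof}

\begin{cor}\label{cor:false}
There is a normalization which satisfies all the hypotheses printed in the main
theorem of \cite{GS}, but for which $\Dsg{i}(\cE)=0$ and $\Dcosg{q}(R)\neq0$.
\end{cor}

\begin{proof}
Take $S=k$, and let $R=A\ltimes\Hom_k(A,k)$ be the trivial extension of the
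algebra above. Then $\Hom_k(R,k)\cong R$ as bimodules, so \eqref{eq:gor} holds.
The radical filtration shows $k\finbuilds R$, and $E$ is fully faithful on
$\thick(k)$. As $ER=k$, we obtain $\Hom_{\cE}(k,k)\simeq R$ and
$\Hom_{\cE}(k,\cE)\simeq k$. So $R$ is complete and $\cE$ is Gorenstein. The
completion of $\cE$ is then $\Hom_R(k,k)=\cE$, so $\cE$ is complete too.

Here $Q=R$ and $i$ is the identity, whence $\Dsg{i}(\cE)=0$. Restricting the
module of Theorem~\ref{thm:example} along $R\lra A$ gives an object of
$\Db{q}(R)$. It is not finitely built by $k$, as we see by restricting back along
$A\lra R$.
\end{proof}

This $R$ is noncommutative, as are some of the rings in \cite[\S10]{GS}. We do
not know whether the printed statement can fail for commutative ring spectra.

\section{Glossary}\label{sec:glossary}

\begin{itemize}
\item \emph{Normalization}, $\Db{q}$, $\Dsg{q}$, $\Dcosg{q}$: Section 1.2.
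\item \emph{Condition} (F): Section 1.3.
\item \emph{Builds}, \emph{finitely builds}, \emph{small}, \emph{cofibre},
\emph{finite}: Section~\ref{sec:sundries}.
\item \emph{Gorenstein conditions}: \eqref{eq:gor}.
\item \emph{Null}, \emph{complete}: Definition~\ref{defn:complete}.
\end{itemize}

\end{document}
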